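\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\upharpoonright}
\newcommand{\lt}{{<}}
\newcommand{\lte}{{\leq}}

\title[Superdestructibility by long iterations]{Superstrong and other large cardinals are superdestructible by iterations of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagaria, Hamkins, Tsaprounis and Usuba showed that a superstrong, huge or merely $\Sigma_3$-extendible cardinal $\kappa$ with target $\theta$ is destroyed by every nontrivial strategically $\lt\kappa$-closed forcing in $V_\theta$. We remove the bound on the size of the forcing for all progressively closed iterations that change $V_\theta$, including those of proper class length. Every such iteration destroys $\Sigma_5$-extendibility with target $\theta$. It destroys $\Sigma_3$-extendibility when its rate of closure has a $\Sigma_2$-definable bound. For example, the canonical GCH iteration, started at an extendible cardinal, always destroys its extendibility. The results are sharp: $\Sigma_5$ cannot be lowered to $\Sigma_4$, and without progressive closure a superstrong cardinal can survive.
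\end{abstract}

\maketitle

\section{Introduction}

Laver \cite{La78} showed that a supercompact cardinal $\kappa$ can be prepared so as to survive all $\lt\kappa$-directed closed forcing. Bagaria, Hamkins, Tsaprounis and Usuba \cite{BHTU} found a barrier to such results. Many large cardinal properties come with a \emph{target} $\theta>\kappa$ for which $V_\kappa\prec V_\theta$; for a superstrong or huge embedding $j$, the target is $j(\kappa)$. They call $\kappa$ \emph{$\Sigma_n$-extendible} with target $\theta$ if $V_\kappa\prec_n V_\theta$, where $\prec_n$ denotes $\Sigma_n$-elementarity. Their main theorem says that if $V_\kappa\prec_2V_\lambda$ and $\Q\in V_\lambda\cap V_\theta$ is nontrivial and strategically $\lt\kappa$-closed, then $\Q$ forces $V_\kappa\not\prec_3V[G]_\theta$.

Their proof reflects the fact that $V[G]_\theta$ is a set-forcing extension, and so it needs $\Q\in V_\theta$. This leaves out the forcing most often used with these cardinals, namely iterations that run up to the target or through all the ordinals. The later work of Usuba \cite{Us} and Goldberg \cite{Go} on the destructibility of extendible cardinals also concerns set forcing. For long iterations there are preservation theorems, due to Brooke-Taylor \cite{BT}, Tsaprounis \cite{Ts}, and Bagaria and Poveda \cite{BP}, in which the iteration acts below $\kappa$ as well as above it. We shall see that acting below $\kappa$ is essential.

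Roughly, an extension is \emph{progressive below $\theta$} if for every $\alpha<\theta$ it factors as forcing of size less than $\theta$ followed by strategically $\lte\alpha$-closed forcing. A \emph{modulus} bounds the size of the first factor in terms of $\alpha$. Exact definitions are in section~\ref{S.back}. Every forcing in $V_\theta$ is progressive with a $\Sigma_2$ modulus. For $\theta=\Ord$, so are the usual iterations forcing the GCH or $V=\mathrm{HOD}$.

\begin{maintheorem}\label{T.list}
Let $\kappa<\theta\leq\Ord$. Suppose that $V[G]$ is a $\lt\kappa$-closed extension of $V$, by set or class forcing, that it is progressive below $\theta$, and that $V[G]_\theta\neq V_\theta$.
\begin{enumerate}
\item If $\kappa$ is superstrong, almost huge, huge, rank-into-rank, $1$-extendible, $0$-extendible, weakly superstrong or $\Sigma_5$-extendible with target $\theta$ in $V$, then it has none of these properties with target $\theta$ in $V[G]$.
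\item If there is a $\Sigma_2$ modulus, then $\Sigma_3$-extendibility may be added to this list.
\item Suppose that $\theta=\Ord$ and there is a $\Sigma_2$ modulus. If $\kappa$ is extendible, superhuge, uplifting, pseudo-uplifting, strongly uplifting or $\Sigma_3$-correct in $V$, then it has none of these properties in $V[G]$. For $\Sigma_5$-correct cardinals, $\Sigma_5$-correctness is lost with no assumption on the modulus.
\end{enumerate}
\end{maintheorem}

This follows from a stronger statement, in which only a final part of the forcing need be progressive.

\begin{maintheorem}\label{T.main}
Let $\kappa<\theta\leq\Ord$ and $V_\kappa\prec_3V_\theta$. Suppose that $V\of N\of U$, where $V\of U$ is $\lt\kappa$-closed, $N\of U$ is progressive below $\theta$, and $N_\theta\neq U_\theta$. Then
$$U_\kappa\not\prec_5U_\theta.$$
If $N\of U$ has a $\Sigma_2$ modulus, then $U_\kappa\not\prec_3U_\theta$.
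\end{maintheorem}

One would like to drop progressiveness, or at least to have $\Sigma_3$ throughout. Both strengthenings are false.

\begin{theorem}\label{T.sharp}
Let $\theta$ be inaccessible. For each of the following statements there are a forcing extension $\bar V$ and a further $\lt\kappa$-directed closed forcing extension $U$ of $\bar V$, with $U_\theta\neq\bar V_\theta$, that satisfy it.
\begin{enumerate}
\item A given cardinal $\kappa$, superstrong with target $\theta$ in $V$, is superstrong with target $\theta$ in both $\bar V$ and $U$.
\item The extension $\bar V\of U$ is progressive below $\theta$, and for a suitable $\kappa<\theta$ we have $\bar V_\kappa\prec\bar V_\theta$ and $U_\kappa\prec_4U_\theta$. If $\theta$ is a Vop\v enka cardinal, then moreover some $\delta<\kappa$ is extendible in both $\bar V_\theta$ and $U_\theta$.
\end{enumerate}
\end{theorem}

From \cite{BHTU} we take the idea of reflecting below $\kappa$ a parameter that defines an inner model. What we reflect is a maximality property: up to set forcing, $N$ is the largest inner model of $U$ with a certain persistent form of the approximation property.

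\section{Geological preliminaries and definitions}\label{S.back}

Our models are transitive models of ZFC with the same ordinals. We write $M_\theta$ for $V_\theta^M$, with $M_{\Ord}=M$. The large cardinal notions are as in \cite[\S2]{BHTU}; in particular, $\kappa$ is $\Sigma_n$-correct if $V_\kappa\prec_nV$.

A poset is \emph{strategically $\lte\alpha$-closed} if, when two players build a descending sequence of length $\alpha+1$ starting from the trivial condition, the player moving at even and limit stages has a strategy that always supplies a move. To treat set and class forcing together, call an extension $M\of U$ \emph{$\lte\alpha$-closed} if every element of $U$ lies in some $M[H]\of U$, where $H$ is generic for a strategically $\lte\alpha$-closed set forcing of $M$. Call it \emph{$\lt\kappa$-closed} if this holds for all $\alpha<\kappa$. This covers strategically $\lt\kappa$-closed set forcing, and class iterations whose initial segments are strategically $\lt\kappa$-closed.

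If $M\of U$ is $\lte\alpha$-closed, then $U$ has no new $\alpha$-sequences from $M$. So the strategically $\lte\alpha$-closed posets of $M$ keep that property in $U$. Also, if $K$ is generic for a strategically $\lte\alpha$-closed poset of $U$, then $M\of U[K]$ is $\lte\alpha$-closed. To see this, put the poset, its strategy and a given name into one $M[H]$, and form the two-step iteration.

An extension $N\of U$ is \emph{progressive below $\theta$} if for every $\alpha<\theta$ there is in $U$ an $N$-generic $g\of\P$, with $|\P|^N<\theta$, such that $N[g]\of U$ is $\lte\alpha$-closed. For $\theta=\Ord$ this includes all the progressively closed iterations of Reitz \cite{Re06}. A function $f:\theta\to\theta$ is a \emph{modulus} if we can take $|\P|^N\leq f(\alpha)$ for all sufficiently large $\alpha<\theta$. It is a \emph{$\Sigma_2$ modulus} if it is $\Sigma_2$-definable in $U_\theta$ from parameters in $U_\kappa$. For example, the canonical GCH iteration factors after stage $\alpha$ into a poset smaller than the next $\beth$-fixed point and a $\lte\alpha$-closed tail. So ``the next $\beth$-fixed point'' is a $\Sigma_2$ modulus for it.

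We need a variant of the pseudo-grounds of \cite{BHTU}, which are based on Hamkins's approximation and cover properties \cite{Ha03}. Let $\delta,\mu$ be infinite cardinals with $\mu^\delta=\mu$, and let $\lambda\geq\mu^+$ be an ordinal. A set $A\of\lambda$ is \emph{approximated} by $\W\of P(\lambda)$ if $A\cap d\in\W$ whenever $d\in\W$ and $|d|\leq\delta$. Call $\W$ a \emph{$(\delta,\mu)$-stratum on $\lambda$} if:
\begin{enumerate}
\item[(S1)] $\W=P(\lambda)\cap L[X]$ for some set of ordinals $X$.
\item[(S2)] Every subset of $\lambda$ of size at most $\delta$ is contained in a member of $\W$ of size at most $\mu$.
\item[(S3)] In the universe, and in each of its extensions by strategically $\lte\mu$-closed set forcing, every subset of $\lambda$ approximated by $\W$ belongs to $\W$.
\end{enumerate}
The \emph{index} of $\W$ is $r=(\delta,\mu,\W\cap P(\mu^+))$. A stratum remains a stratum after strategically $\lte\mu$-closed forcing. Its restriction to any $\lambda'\in[\mu^+,\lambda]$ is a stratum with the same index.

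Call a property \emph{local} if it is expressed by a fixed formula evaluated in $V_\gamma$, for any $\beth$-fixed point $\gamma$ above the ranks of its parameters. Being such a $V_\gamma$ is a $\Pi_1$ property. Hence local properties are uniformly $\Delta_2$ in $V$ and in each $V_\theta$ with $\theta$ a limit of $\beth$-fixed points, and these structures evaluate them correctly.

\begin{lemma}\label{L.local}
Being a $(\delta,\mu)$-stratum on $\lambda$ is a local property.
\end{lemma}

\begin{proof}
In (S1) we may replace $X$ by a bounded subset of $\chi=(2^{|\lambda|})^+$ that lies in $L[X]$ and codes an enumeration of $\W$. Then $P(\lambda)\cap L[X]$ is computed in $L_\chi[X]$. Clause (S2) is clearly local.

It remains to see that (S3) need only be tested on posets of size at most $2^{|\lambda|}$. Suppose that $\R$ is strategically $\lte\mu$-closed and forces $\dot A$ to be a counterexample. Take an elementary submodel $Y$ of a large $H_\eta$, of size $2^{|\lambda|}$ and closed under $\mu$-sequences, which includes $P(\lambda)$ and contains $\R$, its strategy, $\dot A$ and $\W$. Then $\R\cap Y$ is strategically $\lte\mu$-closed. For generic $K\of\R\cap Y$, let
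$$A'=\{\xi:\exists q\in K\ \ q\Vdash_\R\xi\in\dot A\}.$$
By elementarity and genericity, for each $d\in\W$ of size at most $\delta$ some $q\in K$ decides $\dot A\cap d$ to be a particular member of $\W$. Likewise, for each $B\in\W$ some $q\in K$ forces $\dot A$ to differ from $B$ at a particular point. So $A'$ is again a counterexample.
\end{proof}

The next proof is Hamkins's uniqueness argument (see \cite{La07,Re06}), adjusted to the weak covering clause (S2).

\begin{lemma}\label{L.unique}
Two strata on $\lambda$ with the same index are equal.
\end{lemma}

\begin{proof}
Let $\W,\W'$ be the strata, and let $a\of\lambda$ have size at most $\delta$. Using (S2) and $\mu^\delta=\mu$, close off in $\delta^+$ steps to find $b\supseteq a$ of size at most $\mu$ with the following property: each subset of $b$ of size at most $\delta$ is covered by a subset of $b$ in $\W$, and by one in $\W'$. If $d\in\W$ has size at most $\delta$, choose $c\in\W$ with $b\cap d\of c\of b$. Then $b\cap d=c\cap d\in\W$. So $b\in\W$ by (S3), and similarly $b\in\W'$.

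By (S1), $a\in\W$ if and only if the image of $a$ under the collapse of $b$ lies in $\W\cap P(\mu^+)$. The same is true of $\W'$. Thus the strata have the same members of size at most $\delta$, and they are equal by (S3).
\end{proof}

Let $\theta$ be $\Ord$ or a limit of $\beth$-fixed points. Say that $r=(\delta,\mu,w)\in V_\theta$ \emph{succeeds} in $V_\theta$ if it is the index of a stratum on every $\lambda\in[\mu^+,\theta)$. This is a $\Pi_2$ statement in $V_\theta$. These strata cohere by lemma~\ref{L.unique}, and we write $\W_r$ for their union. Membership $A\in\W_r$ is local, since it can be tested at $\lambda=\max(\mu^+,\sup A+1)$.

The reason for including forcing extensions in (S3) is that closed forcing then cannot add a stratum.

\begin{lemma}\label{L.descent}
Suppose that $M\of U$ is $\lte\alpha$-closed, where $\alpha\geq(2^{\mu^+})^U$.
\begin{enumerate}
\item Every $(\delta,\mu)$-stratum of $U$ is an element of $M$.
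\item If $r=(\delta,\mu,w)$ succeeds in $U_\theta$, then it succeeds in $M_\theta$ and defines the same $\W_r$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\W$ be a stratum on $\lambda$ in $U$. Its index $r$ is in $M$ by closure. Fix a $\beth$-fixed point $\gamma>\lambda$ of $U$, and a generic $H$ for a strategically $\lte\alpha$-closed $\R\in M$ with $U_\gamma\in M[H]\of U$. By lemma~\ref{L.local}, $\W$ is a stratum in $M[H]$. Let $\dot\W$ name it, and let $q\in H$ force that $\dot\W$ is a stratum on $\lambda$ with index $r$.

Take an $M[H]$-generic $H'\of\R$ containing $q$. The poset $\R$ is strategically $\lte\mu$-closed in both $M[H]$ and $M[H']$. So $\dot\W^H$ and $\dot\W^{H'}$ are both strata with index $r$ in $M[H\times H']$. They are equal by lemma~\ref{L.unique}, and hence $\W\in M[H]\cap M[H']=M$.

(2) Let $\W\in M$ be the stratum of $U$ on $\lambda<\theta$ with index $r$. The stratum with that index on $(2^{|\lambda|})^+$ contains a witness $X$ to (S1) for $\W$, and $X\in M$ by (1). Clause (S2) passes to $M$ by closure. For (S3), a strategically $\lte\mu$-closed poset of $M$ is still such a poset in $U$. If it added a counterexample over $M$, it would add one over $U$.
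\end{proof}

Hamkins \cite[lemma 13]{Ha03} proved the approximation property for a nontrivial poset $\P$ followed by strategically $\lte|\P|$-closed forcing. In a progressive extension, the closure of the tail may always lag behind the size of the first factor. We therefore combine three factorizations. The tree of names below comes from Mitchell's proof \cite{Mi} of Hamkins's lemma.

\begin{lemma}\label{L.progressive}
Suppose that $N\of U$ is progressive below $\theta$ and $N_\theta\neq U_\theta$, where $\theta$ is $\Ord$ or a limit of $\beth$-fixed points of $U$. Then some index $s$ succeeds in $U_\theta$, with $\W_s$ consisting exactly of the bounded subsets of $\theta$ in $N$.
\end{lemma}

\begin{proof}
Let $\rho<\theta$ be least such that some $x:\rho\to2$ is in $U\setminus N$, and fix such an $x$. Choose $N$-generic filters $g_i\of\P_i$ and cardinals of $U$, with all sizes below $\theta$, as follows.
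\begin{itemize}
\item $N[g_0]\of U$ is $\lte\rho$-closed, so that $x\in N[g_0]$. Put $\pi=|\P_0|^N$ and $\alpha=(\pi^+)^U$.
\item $N[g_1]\of U$ is $\lte\alpha$-closed. Take $\delta\geq\alpha,\ |\P_1|^N,\ (2^\rho)^N$.
\item $N[g_2]\of U$ is $\lte\delta$-closed. Put $\mu=(\delta+|\P_2|)^\delta$.
\end{itemize}
We show that $P(\lambda)^N$ is a $(\delta,\mu)$-stratum of $U$ whenever $\mu^+\leq\lambda<\theta$. Clause (S1) holds by choice in $N$. Clause (S2) holds because every $\delta$-sequence of ordinals in $U$ has a $\P_2$-name.

For (S3), let $U'$ be a strategically $\lte\mu$-closed forcing extension of $U$. It is still $\lte\rho$-closed over $N[g_0]$ and $\lte\alpha$-closed over $N[g_1]$. Put $I=([\lambda]^{\leq\delta})^N$, and suppose that $A\of\lambda$ is in $U'$, with $A\cap d\in N$ for all $d\in I$. Call $A$ \emph{thin} if there is $\Phi\in N$ such that $|\Phi(d)|^N\leq\pi$ and $A\cap d\in\Phi(d)$ for all $d\in I$.

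\emph{First, $A$ is thin.} Suppose not. Then $A$ has a name $\dot A$ in some $\P_0*\dot\R$, with $\dot\R$ strategically $\lte\rho$-closed. Restricting below a condition in the generic, we may assume it forced that $\dot A$ is not thin and that $\dot A\cap d\in N$ for all $d\in I$. Work in $N$. We claim that for every name $\dot q$ for a condition in $\dot\R$, there are $d\in I$, a set $E$, and names $\dot q_0,\dot q_1$ forced to extend $\dot q$, with
$$(1,\dot q_0)\Vdash\dot A\cap d\in E\qquad\text{and}\qquad(1,\dot q_1)\Vdash\dot A\cap d\notin E.$$
Indeed, since $\dot A$ is forced not to be thin, for each $p\in\P_0$ there is $d_p\in I$ such that $\dot A\cap d_p$ has more than $\pi$ possible values below $(p,\dot q)$. Let $d=\bigcup_pd_p\in I$. Let $\dot q_0$ name an extension of $\dot q$ deciding $\dot A\cap d$. The set $E$ of possibilities for the decided value has size at most $\pi$. So no $(p,\dot q)$ forces $\dot A\cap d\in E$, and fullness gives $\dot q_1$.

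Fix a name for a strategy in $\dot\R$. Build names for partial plays, indexed by $t\in({}^{<\rho}2)^N$. At node $t$, apply the claim to the strategy's next move, obtaining $d_t$, $E_t$ and two names. These are the opponent's replies at $t^\frown0$ and $t^\frown1$. All proper initial segments of $x$ are in $N$, so in $N[g_0]$ the play along $x$ is defined and has a lower bound. Extend that bound to decide $\dot A\cap\bigcup_td_t=e\in N$; this is possible since $\bigcup_td_t\in I$. Then
$$x(i)=0\iff e\cap d_{x\res i}\in E_{x\res i}.$$
This recursion puts $x$ in $N$, a contradiction.

\emph{Next, $A\in N[g_1]$.} Otherwise, in $N[g_1]$, some condition in a strategically $\lte\alpha$-closed poset forces that a name $\dot A$ is new and is thin via a fixed $\Phi$. Using the strategy, build below it a descending sequence $\langle q_i:i<\alpha\rangle$ and ordinals $\xi_i$, such that $q_{i+1}$ decides $\xi_i\in\dot A$ and $q_i$ does not. Since $\alpha\cdot|\P_1|^N\leq\delta$, some $d\in I$ contains all the $\xi_i$. Choose an extension of $q_i$ that disagrees with $q_{i+1}$ about $\xi_i$ and decides $\dot A\cap d=e_i\in\Phi(d)$. For $i<k$, the sets $e_i$ and $e_k$ differ at $\xi_i$. So $\Phi(d)$ has $\alpha$ many elements, a contradiction.

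\emph{Finally, $A\in N$.} Otherwise some $p_0\in g_1$ forces that a $\P_1$-name $\dot A$ for $A$ is new. In $N$, choose for each $p\leq p_0$ an ordinal whose membership in $\dot A$ is undecided by $p$. These ordinals form a set $d\in I$, and no $p\leq p_0$ decides $\dot A\cap d$. This contradicts $A\cap d\in N$.
\end{proof}

\section{Proofs of the main theorems}

Say that a set of ordinals $A$ is \emph{$\nu$-close} to $\W_r$ if it is a union of fibres of a function $h:\sup A+1\to\nu$ whose graph, coded by G\"odel pairing, belongs to $\W_r$. This is a local property of $A,\nu,r$. Its truth depends only on $A$, $\nu$ and $\W_r$. Let $\sigma$ be the $\Sigma_3$ sentence
\begin{quote}
``There are $r$ and $\nu$ such that $r$ succeeds and every set of ordinals is $\nu$-close to $\W_r$.''
\end{quote}
We shall see that over ZFC this is the negation of the ground axiom. Main theorem~\ref{T.main} is an immediate consequence of the next result, which assumes nothing about $\kappa$ in $V$.

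\begin{theorem}\label{T.sigma}
Let $\kappa<\theta\leq\Ord$ and $V\of N\of U$, where $V\of U$ is $\lt\kappa$-closed, $N\of U$ is progressive below $\theta$, and $N_\theta\neq U_\theta$. Assume either that $U_\kappa\prec_5U_\theta$, or that $U_\kappa\prec_3U_\theta$ and $N\of U$ has a $\Sigma_2$ modulus. Then $\sigma$ fails in $V_\kappa$ and in $U_\theta$, but holds in $V_\theta$.
\end{theorem}

\begin{proof}
As in \cite{BHTU}, elementarity implies that $\kappa$ and $\theta$ are limits of $\beth$-fixed points in $U$, and hence in $V$. By closure, $V_\kappa=U_\kappa$.

Suppose that $\sigma$ holds in $U_\theta$. By elementarity it has witnesses $r,\nu\in U_\kappa$, and $\W_r\of V$ by lemma~\ref{L.descent}. So every bounded subset of $\theta$ in $U$ has the form $h^{-1}[y]$, with $h\in V$ and $y\of\nu$. Since $\nu<\kappa$, also $y\in V$. This gives $U_\theta=V_\theta$, a contradiction. Thus $\sigma$ fails in $U_\theta$, and so also in $V_\kappa$.

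Call a set of ordinals \emph{$\mu$-buried} if it belongs to a $(\delta,\mu)$-stratum for some $\delta$. This is local, since strata can be restricted. Call an index $r$ \emph{maximal} if it succeeds and
\begin{equation}\tag{$*$}
\forall\mu\ \exists\nu\ \forall A\ \ (A\text{ is $\mu$-buried}\ \to\ A\text{ is $\nu$-close to }\W_r).
\end{equation}
Maximality is a $\Pi_4$ property.

We claim that the index $s$ of lemma~\ref{L.progressive} is maximal in $U_\theta$. Given $\mu<\theta$, take any $\alpha$ with $2^{\mu^+}\leq\alpha<\theta$, and take $g\of\P$ of size less than $\theta$ such that $N[g]\of U$ is $\lte\alpha$-closed. By lemma~\ref{L.descent}, every $\mu$-buried set $A$ is in $N[g]$. Let $\dot A\in N$ be a name for it. Then $A$ is a union of fibres of the function
$$\xi\mapsto\{p\in\P:p\Vdash\xi\in\dot A\},$$
which lies in $N$. Enumerating the subsets of $\P$ in $N$, we see that $A$ is $\nu$-close to $\W_s$ for $\nu=(2^{|\P|})^+<\theta$. This proves the claim.

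If $U_\kappa\prec_5U_\theta$, it follows that some $r\in U_\kappa$ is maximal in $U_\theta$. Suppose instead that $f$ is a $\Sigma_2$ modulus. The proof of the claim shows that $r=s$ and some $\alpha_0<\theta$ satisfy the following in $U_\theta$:
\begin{quote}
``$r$ succeeds, and for all $\mu$ and all $\alpha\geq\max(\alpha_0,2^{\mu^+})$, every $\mu$-buried set is $(2^{|f(\alpha)|})^+$-close to $\W_r$.''
\end{quote}
This is $\Pi_2$, because the $\Sigma_2$ formula $\beta=f(\alpha)$ is needed only as a hypothesis. Its other parameters are in $U_\kappa$. As $U_\kappa\prec_3U_\theta$, it holds in $U_\theta$ of some $r,\alpha_0\in U_\kappa$. Since $f$ is total, this $r$ is maximal in $U_\theta$.

In either case, fix a maximal $r\in U_\kappa$. By lemma~\ref{L.descent}, $r$ succeeds in $V_\theta$ and defines the same $\W_r$ there. Write $s=(\delta,\mu,w)$, and let $\nu<\theta$ be given by $(*)$ for this $\mu$. Every bounded subset of $\theta$ in $V$ is in $N$, and so is $\mu$-buried in $U$. It is therefore $\nu$-close to $\W_r$. Hence $r$ and $\nu$ witness $\sigma$ in $V_\theta$.
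\end{proof}

\begin{proof}[Proof of main theorem~\ref{T.list}]
Apply main theorem~\ref{T.main} with $N=V$ and $U=V[G]$. Each property in (1) implies $V_\kappa\prec_5V_\theta$ (see \cite[\S3]{BHTU}), which gives (1) and (2).

For (3), it suffices that each listed property implies $\Sigma_3$-correctness. The first five give $V_\kappa\prec V_\gamma$ for arbitrarily large $\beth$-fixed points $\gamma$. A true $\Sigma_3$ statement holds in all sufficiently large such $V_\gamma$, and a $\Pi_2$ statement that holds in all of them is true. So $V_\kappa\prec_3V$.
\end{proof}

\section{Refinements, counterexamples, and questions}

\subsection*{The hypothesis on the ground model}
Suppose that $U=N[g]$ for a poset of size less than $\theta$. Then the identity is a modulus, and the computation with names above shows that $s$ witnesses $\sigma$ in $U_\theta$. So in this case theorem~\ref{T.sigma} gives $U_\kappa\not\prec_3U_\theta$ outright. This recovers the main theorem of \cite{BHTU}. It also covers $\lt\kappa$-closed products of any length with a nontrivial factor in $V_\theta$. Finally, for a poset $\Q\of V_\theta$ it excludes all targets larger than $\theta$ in main theorem~\ref{T.list}.

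For long iterations, some hypothesis on $V$ is necessary. The full GCH iteration preserves an extendible cardinal $\kappa$ by \cite{Ts}. Its tail from stage $\kappa$ therefore forces $\kappa$ to be extendible over the intermediate model. That model is a set-forcing extension, and this is no accident. Recall that the \emph{ground axiom} of Hamkins and Reitz \cite{Re06} says that $V$ is not a set-forcing extension of a proper inner model.

\begin{corollary}
Assume the ground axiom. Let $V[G]\neq V$ be a $\lt\kappa$-closed extension that is progressive below $\Ord$. Then $\kappa$ is not $\Sigma_5$-correct in $V[G]$. If there is a $\Sigma_2$ modulus, then $\kappa$ is not $\Sigma_3$-correct there.
\end{corollary}

\begin{proof}
We saw that $\sigma$ holds in nontrivial set-forcing extensions. By theorem~\ref{T.sigma}, it suffices to prove the converse. Let $r,\nu$ witness $\sigma$, and let $X_\lambda$ witness (S1) on $\lambda$. For a $\beth$-fixed point $\gamma$, the set $V_\gamma\cap L[X_\lambda]$ is independent of $\lambda\geq\gamma$. The union $W$ of these sets is transitive, almost universal and closed under the G\"odel operations, and it satisfies choice. So $W$ is an inner model of ZFC, and its sets of ordinals form $\W_r$. Also $W\neq V$, since otherwise a Cohen subset of $\mu^+$ would violate (S3).

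The coded graph of any function $k$ from an ordinal to the ordinals is a union of fibres of some $h\in W$ with values below $\nu$. Let $F(\xi)$ collect the values at $\xi$ of those fibres of $h$ that code partial functions. Then $F\in W$, and $k(\xi)\in F(\xi)$ and $|F(\xi)|^W\leq\nu$ for all $\xi$. Bukovsk\'y's theorem \cite{Bu} says that this covering property, for a fixed $\nu$ and all $k$, makes $V$ a set-forcing extension of $W$.
\end{proof}

\subsection*{An iteration that absorbs closed forcing}
We now prove theorem~\ref{T.sharp}. We shall add Cohen sets in a generically chosen order, so that deleting a final segment of the order leaves a generic object of the same kind. Nonlinear iterations of this sort appear in \cite{CS}, and for Cohen forcing in \cite{Re18}.

Fix an inaccessible $\theta$. Let $C$ be the set of cardinals $(2^\gamma)^+$, for $\beth$-fixed points $\gamma<\theta$. Given $D\of C$ with a linear order $\lhd$, put
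$$D_\beta=\{\alpha\in D:\alpha<\beta\text{ and }\alpha\lhd\beta\}.$$
Define $\P(D)$ by recursion. A condition $p$ is a function on an Easton subset of $D$, that is, a subset bounded below every inaccessible. Each $p(\beta)\in H_\beta$ is a $\P(D_\beta)$-name for an element of ${}^{<\beta}2$. Outside the domain we read $p(\beta)$ as $\emptyset$. Put $q\leq p$ if $q\res D_\beta\Vdash p(\beta)\of q(\beta)$ for all $\beta\in D$. For $\beta=(2^\gamma)^+\in C$ we have $|\P(D\cap\beta)|\leq2^\gamma<\beta$, so the restriction to names in $H_\beta$ loses nothing.

Call $J\of D$ \emph{closed} if $D_\beta\of J$ for all $\beta\in J$. The sets $D_\beta$ and $D\cap\alpha$ are closed. For closed $J$, any $u\leq p\res J$ in $\P(J)$ gives a common extension $u\cup p\res(D\setminus J)$ of $u$ and $p$. So $\P(J)$ is a complete subposet of $\P(D)$. Given a generic $G$, write $G_J$ for its restriction, $G_\alpha$ for $G_{D\cap\alpha}$, and $c_\beta=\bigcup_{p\in G}p(\beta)^G$. The quotient over $V[G_J]$ consists of the conditions with domain in $D\setminus J$, where $q$ extends $p$ if $u\cup q\leq p$ for some $u\in G_J$.

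\begin{lemma}\label{L.iteration}
Let $G\of\P(D)$ be generic and $\alpha<\theta$.
\begin{enumerate}
\item $p\in G$ if and only if $p(\beta)^G\of c_\beta$ for all $\beta$. If $q\Vdash p\in\dot G$, then $q\leq p$.
\item Every $\alpha$-sequence of ordinals in $V[G]$ lies in $V[G_{\alpha+1}]$. Hence inaccessible cardinals $\leq\theta$ remain inaccessible.
\item Suppose that $J$ is closed, $D\cap\alpha\of J$, and $D\cap\alpha\of D_\beta$ for all $\beta\in D\setminus J$. Then the quotient over $V[G_J]$ is $\lt\alpha$-directed closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q\not\leq p$, as witnessed at $\beta$, we can extend $q$ on $D_\beta\cup\{\beta\}$ to force $p(\beta)\not\of c_\beta$. Both statements follow.

(2) We may assume that $\beta^*=\min(D\setminus(\alpha+1))$ exists. Let $\R$ be the term forcing consisting of the conditions with domain in $D\setminus\beta^*$, where $t'\leq t$ if $t(\beta)\of t'(\beta)$ is forced outright for every $\beta$. It is $\lt\beta^*$-closed. The map $(u,t)\mapsto u\cup t$ is a projection from $\P(D\cap\beta^*)\times\R$ to $\P(D)$. Indeed, given $q\leq u\cup t$, let $t'(\beta)$ name $q(\beta)$ if this extends $t(\beta)$, and $t(\beta)$ otherwise. Then $t'\leq t$ in $\R$, and $(q\res\beta^*)\cup t'\leq q$ by induction on coordinates. The first factor has size less than $\beta^*$, so Easton's lemma applies.

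(3) Let $E$ be a directed subset of the quotient of size less than $\alpha$. By (2), an enumeration of $E$ has a $\P(D\cap\alpha)$-name. This name has fewer than $\min(D\setminus J)$ possible entries, so the union of their domains is an Easton set. For $\beta$ in this set, let $m(\beta)$ name the union of $\{p(\beta)^G:p\in E\}$ if this is a chain, and $\emptyset$ otherwise. Since $D\cap\alpha\of D_\beta$, we can take $m(\beta)$ to be a $\P(D_\beta)$-name.

Let $G'\supseteq G_J$ be any generic containing $m$. We show by induction on $\beta$ that $p(\beta)^{G'}\of c_\beta^{G'}$ for all $p\in E$. The induction hypothesis and (1) give $p\res D_\beta\in G'$ for all $p\in E$. By directedness, the values $p(\beta)^{G'}$ then form a chain, whose union is $m(\beta)^{G'}$. This completes the induction. So $m$ forces $E$ into the generic, and by (1) it is a lower bound for $E$.
\end{proof}

Next we make the order generic. A condition $s\in\Sb=\Sb_\theta$ consists of:
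\begin{itemize}
\item a height $\alpha^s<\theta$, and a set $D^s\of C\cap\alpha^s$ with a linear order $\lhd^s$;
\item disjoint sets $F^s,Z^s\of D^s$, of \emph{sealed} and \emph{reserved} points respectively.
\end{itemize}
For each $\beta\in D^s$, we require that the set of points of $D^s\cap\beta$ lying $\lhd^s$-above $\beta$ be empty or have a $\lhd^s$-least element, called the \emph{parent} of $\beta$. Put $t\leq s$ if $\alpha^t\geq\alpha^s$, the order of $t$ restricted to $\alpha^s$ is that of $s$, $F^s\of F^t$, $Z^s\of Z^t$, and no point of $D^t\setminus D^s$ has its parent in $F^s$. Taking unions shows that $\Sb$ is $\lt\theta$-closed.

A generic $S\of\Sb$ yields an order $(D,\lhd)$. Let $\T=\Sb*\P(\dot D)$. The pairs $(s,p)$ with $p\in\P(D^s)$ are dense in $\T$. Lemma~\ref{L.iteration}(2) and the closure of $\Sb$ give:
\begin{itemize}
\item[($\dagger$)] For a limit cardinal $\gamma<\theta$, the models $V[S][G]$ and $V[G_\gamma]$ have the same subsets of $\gamma$. So they agree on whether $\gamma$ is a $\beth$-fixed point, and if it is, they have the same $V_\gamma$.
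\end{itemize}

Now fix $(s,p)\in\T$ and $z\in C$ with $z\geq\alpha^s$. Extend $s$ to a condition $s_0$ of height $z+1$, by placing $z$ at the top of the order and reserving it. Let $\Sb^0$ be the set of conditions below $s_0$. Let $\Sb^1\of\Sb^0$ consist of those with no reserved point strictly $\lhd$-above $z$. Both posets are $\lt\theta$-closed, so ($\dagger$) applies to both.

\begin{lemma}\label{L.cut}
Let $S$ be generic for $\Sb^0$ or $\Sb^1$, and let $G\of\P(D)$ be $V[S]$-generic with $p\in G$. Put $D^-=\{\beta\in D:\beta\lhd z\}$, $G^-=G_{D^-}$, and
$$\bar V=V[S][G^-],\qquad U=V[S][G].$$
\begin{enumerate}
\item The order on $D^-$ comes from a filter $S^-\in V[S]$ such that $S^-*G^-$ is $\T$-generic over $V$ and contains $(s,p)$. Moreover $\bar V_\theta=V[S^-][G^-]_\theta$.
\item $U$ is a $\lt z$-directed closed forcing extension of $\bar V$, and $U_\theta\neq\bar V_\theta$.
\item If $S$ is generic for $\Sb^1$, then $\bar V\of U$ is progressive below $\theta$.
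\end{enumerate}
\end{lemma}

\begin{proof}
(1) Obtain $t^-$ from $t$ by deleting $z$ and the points $\lhd$-above it, keeping the height. A point with parent $z$ becomes parentless, so $t^-\in\Sb$. The map $t\mapsto t^-$ is order preserving. Given $u\leq t^-$, put the deleted part of $t$ back, above the whole order of $u$. Each new point then has its parent from $u$, or has parent $z$, which is not sealed. The result is a condition $t'\leq t$ with $(t')^-=u$, and it is in $\Sb^1$ if $t$ is. So the map is a projection, and the image of $S$ generates an $\Sb$-generic $S^-\ni s$. The filter $G^-$ is generic even over $V[S]$. The last assertion follows from ($\dagger$).

(2) Apply lemma~\ref{L.iteration}(3) in $V[S]$, with $J=D^-$ and $\alpha=z$. The set $c_z$ is new, since it is generic over $\bar V$ for the atomless poset $({}^{<z}2)^{V[G_z]}$.

(3) By density, $S$ contains conditions of arbitrarily large height $\alpha$ in which every point strictly $\lhd$-above $z$ is sealed. For such $\alpha$, we claim that each $\beta\in D\setminus\alpha$ with $z\lhd\beta$ lies $\lhd$-above all of $D\cap\alpha$. Let $\beta$ be the least counterexample, say $\beta\lhd a\in D\cap\alpha$. Its parent $b$ satisfies $z\lhd b\unlhd a$. If $b<\alpha$, then $b$ was sealed. If $b\geq\alpha$, then $b$ is a smaller counterexample. Both are impossible.

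Now let $J=D^-\cup(D\cap\alpha)$. The model $V[S][G_J]$ is an extension of $\bar V$ by forcing of size less than $\theta$. By the claim and lemma~\ref{L.iteration}(3), $U$ is a $\lt\alpha$-directed closed extension of it.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T.sharp}(1)]
Let $j:V\to M$ be superstrong with $j(\kappa)=\theta$. We may assume that every element of $M$ is $j(f)(a)$ for some $f:V_\kappa\to V$ and $a\in V_\theta$. Let $K$ be generic for the Easton iteration of length $\theta$ that forces with $\Sb_\gamma$ at each inaccessible $\gamma<\theta$. Then $\theta$ remains inaccessible, and $j$ lifts to $j:V[K_\kappa]\to M[K]$, with $M[K]_\theta=V[K]_\theta$. The union $s$ of the stage $\kappa$ generic $S_\kappa$ is a condition of height $\kappa$ in the poset $\Sb$ of $V[K]$. Apply lemma~\ref{L.cut} over $V[K]$ to $(s,\emptyset)$, using $\Sb^0$.

Both $S*G$ and $S^-*G^-$ are $\T$-generic over $V[K]$ and contain $s$. Each includes $S_\kappa*G_\kappa$, whose conditions have rank below $\kappa$ and are fixed by $j$. So, with $V'=V[K_\kappa][S_\kappa][G_\kappa]$, the embedding has two lifts
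$$V'\to M[K][S][G]\qquad\text{and}\qquad V'\to M[K][S^-][G^-],$$
defined in $U$ and $\bar V$ respectively. Their target models contain $U_\theta$ and $\bar V_\theta$ respectively.

Both $U$ and $\bar V$ are forcing extensions of $V'$ with no new $\kappa$-sequences of ordinals. Indeed, by lemma~\ref{L.iteration}(2), such a sequence has a $\P(D\cap\kappa)$-name of size $\kappa$ in $V[K][S]$. That name lies in $V[K_\kappa][S_\kappa]$, since the intervening forcing is $\lte\kappa$-closed. An embedding generated by functions on a set of size $\kappa$ lifts through any $\lte\kappa$-distributive forcing, using the filter generated by the image of the generic \cite[\S15]{Cu}. So the two embeddings lift to $U$ and $\bar V$, where they witness superstrongness with target $\theta$.
\end{proof}

For the assertion about extendible cardinals we need one more lemma. It is a master condition argument in the style of \cite{BT}.

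\begin{lemma}\label{L.extendible}
If $\theta$ is a Vop\v enka cardinal, then $\T$ forces that $V[S][G]_\theta$ has an extendible cardinal.
\end{lemma}

\begin{proof}
The cardinal $\theta$ remains Vop\v enka in $V[S]$. For given a name for a $\theta$-sequence of structures, we can decide its entries along a descending $\theta$-sequence of conditions and apply the Vop\v enka property in $V$. We use the following standard consequence (see \cite[\S6]{SRK}) in $V[S]$. There is $\delta<\theta$ such that for every $\eta\in(\delta,\theta)$ there are $\zeta<\theta$ and an embedding $j:V_\eta\to V_\zeta$ with critical point $\delta$ and $j(\delta)>\eta$, which is elementary with predicates for $D$ and $\lhd$.

Given $q\in\P(D)$, take inaccessibles $\lambda<\eta<\theta$, with $\lambda>\delta$ as large as desired and $q\in\P(D\cap\lambda)$. Take $j$ as above. We shall extend $q$ to force that $j$ lifts.

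For any $\alpha$ and $\beta\in D\setminus\alpha$, the set of points of $D\cap\alpha$ lying $\lhd$-above $\beta$ is empty or has a least element. This follows by induction on $\beta$, passing to the parent.

Consequently $b\unlhd j(b)$ for all $b\in D\cap\lambda$. This is trivial for $b<\delta$, so let $b\geq\delta$, and note that $b<j(\delta)\leq j(b)$. If no point of $D\cap\delta$ is above $b$, then no point of $D\cap j(\delta)$ is above $j(b)$. Otherwise let $y$ be the least point of $D\cap\delta$ above $b$. Then $y=j(y)$ is the least point of $D\cap j(\delta)$ above $j(b)$. In both cases $b\lhd j(b)$.

Let $\beta\in D\cap[j(\delta),j(\lambda))$, and put $J=D_\beta\cap\lambda$. Either $J=D\cap\lambda$, or $J=\{a\in D\cap\lambda:a\lhd b\}$ for some $b\in D\cap\lambda$ with $\beta\lhd b\unlhd j(b)$. In both cases $\beta\in j(J)$. Hence $j(p)(\beta)=j(p\res J)(\beta)$ for every $p\in\P(D\cap\lambda)$. It follows that the set
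$$\{j(p)(\beta)^G:p\in G_\lambda\},$$
of size at most $\lambda$, can be computed from $G_{D_\beta}$. Let $m(\beta)$ be a $\P(D_\beta)$-name for its union if it is a chain, and for $\emptyset$ otherwise. As the domain of $m$, take the union of the sets $\operatorname{dom}j(p)\setminus j(\delta)$ for $p\in\P(D\cap\lambda)$. This is an Easton set, since $\lambda<j(\delta)$.

We have $j(p)\res j(\delta)=p\res\delta$ for each $p$. So the induction in lemma~\ref{L.iteration}(3) shows that $q\cup m$ forces $j[G_\lambda]\of G$. It therefore forces that $j$ lifts, giving an elementary embedding $V[S][G]_\lambda\to V[S][G]_{j(\lambda)}$. By density, $\delta$ is extendible in $V[S][G]_\theta$.
\end{proof}

The last proof compares $\Sb$ with $\Sb^1$ by erasing and restoring reservations, in the manner of Steel's retagging arguments \cite{St}.

\begin{proof}[Proof of theorem~\ref{T.sharp}(2)]
Since $\T$ preserves the inaccessibility of $\theta$, there are $\kappa<\theta$ and $(s,p)\in\T$, with $\alpha^s>\kappa$, forcing $V[S][G]_\kappa\prec V[S][G]_\theta$. If $\theta$ is Vop\v enka, arrange by lemma~\ref{L.extendible} that $(s,p)$ also forces a particular $\delta<\kappa$ to be extendible in $V[S][G]_\theta$. Apply lemma~\ref{L.cut} using $\Sb^1$. Then $\bar V\of U$ is $\lt\kappa$-directed closed and progressive below $\theta$, and $U_\kappa=\bar V_\kappa\prec\bar V_\theta$. Extendibility is a $\Pi_3$ property, so it remains only to prove $U_\kappa\prec_4U_\theta$. For this it suffices that $\Sigma_4$ statements with parameters in $U_\kappa$ pass down from $U_\theta$ to $U_\kappa$.

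Suppose that $U_\theta\models\exists x\,\forall y\,\varphi(a,x,y)$, where $\varphi$ is $\Sigma_2$ and $a\in U_\kappa$. Write $\T^1=\Sb^1*\P(\dot D)$. Choose $(t,q)\leq(s,p)$ in $S*G$ forcing in $\T^1$ that $\forall y\,\varphi(\dot a,\dot x,y)$ holds in $V[S][G]_\theta$. We may take $\dot a,\dot x$ to be $\P(D^t)$-names, with $\dot a$ a name for $a$ that is forced to have rank below $\kappa$.

We claim that $(t,q)$ forces the same statement in $\T$. If not, some $(u,q')\leq(t,q)$ in $\T$ forces $\neg\varphi(\dot a,\dot x,\dot y)$ in $V[S][G]_\theta$, for a $\P(D^u)$-name $\dot y$. Erase the reservations of $u$ strictly $\lhd$-above $z$, obtaining $u^*\leq t$ in $\Sb^1$. Take a $\T^1$-generic $S'*G'$ containing $(u^*,q')$. Then $\varphi(\dot a,\dot x,\dot y)$ holds in $V[S'][G']_\theta$. It therefore holds in $V[S'][G']_\gamma$ for some $\beth$-fixed point $\gamma$ of that model with $\alpha^u<\gamma<\theta$.

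Let $v$ have height $\gamma$, the order given by $S'$ below $\gamma$, and the sealed and reserved points of $u$. Since $u^*$ and $u$ have the same sealed points, $v\leq u$ in $\Sb$. By ($\dagger$), some $q''\leq q'$ in $\P(D^v)$ forces over $V$ that $\gamma$ is a $\beth$-fixed point and that $\varphi(\dot a,\dot x,\dot y)$ holds in $V[G_\gamma]_\gamma$. By ($\dagger$) again, $(v,q'')$ forces this in $\T$. But $\Sigma_2$ statements pass upward from $\beth$-fixed points. This contradicts the choice of $(u,q')$ and proves the claim.

Since $(t,q)\leq(s,p)$, it now forces in $\T$ that $V[S][G]_\kappa\models\exists x\,\forall y\,\varphi(\dot a,x,y)$. By ($\dagger$), this is a statement about the $\P(D^t)$-extension alone, so $q$ forces it in $\P(D^t)$. As $q\in G$, it holds in $U_\kappa$.
\end{proof}

In the last example, the forcing is a class of the Kelley--Morse model $(\bar V_\theta,\bar V_{\theta+1})$. We have not shown it to be definable over $\bar V_\theta$. Nor have we extended the first example to huge cardinals.

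\begin{question}
Does theorem~\ref{T.sharp}(1) hold for almost huge or huge cardinals? Can the class forcing in theorem~\ref{T.sharp}(2) be taken definable over $\bar V_\theta$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHTU} J. Bagaria, J. D. Hamkins, K. Tsaprounis and T. Usuba, \emph{Superstrong and other large cardinals are never Laver indestructible}, Arch. Math. Logic 55 (2016); arXiv:1307.3486.

\bibitem{BP} J. Bagaria and A. Poveda, \emph{More on the preservation of large cardinals under class forcing}, J. Symb. Log. 88 (2023); arXiv:1810.09195.

\bibitem{BT} A. D. Brooke-Taylor, \emph{Indestructibility of Vop\v enka's Principle}, Arch. Math. Logic 50 (2011).

\bibitem{Bu} L. Bukovsk\'y, \emph{Characterization of generic extensions of models of set theory}, Fund. Math. 83 (1973).

\bibitem{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook of Set Theory, Springer, 2010.

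\bibitem{CS} J. Cummings and S. Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic 75 (1995).

\bibitem{Go} G. Goldberg, \emph{Usuba's extendible cardinal}, arXiv:2108.06903.

\bibitem{Ha03} J. D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003).

\bibitem{La78} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

\bibitem{La07} R. Laver, \emph{Certain very large cardinals are not created in small forcing extensions}, Ann. Pure Appl. Logic 149 (2007).

\bibitem{Mi} W. J. Mitchell, \emph{On the Hamkins approximation property}, Ann. Pure Appl. Logic 144 (2006).

\bibitem{Re06} J. Reitz, \emph{The Ground Axiom}, Ph.D. thesis, CUNY, 2006; arXiv:math/0609064.

\bibitem{Re18} J. Reitz, \emph{Cohen forcing and inner models}, arXiv:1809.10092.

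\bibitem{SRK} R. M. Solovay, W. N. Reinhardt and A. Kanamori, \emph{Strong axioms of infinity and elementary embeddings}, Ann. Math. Logic 13 (1978).

\bibitem{St} J. R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic 15 (1978).

\bibitem{Ts} K. Tsaprounis, \emph{On extendible cardinals and the GCH}, Arch. Math. Logic 52 (2013).

\bibitem{Us} T. Usuba, \emph{Extendible cardinals and the mantle}, Arch. Math. Logic 58 (2019); arXiv:1803.03944.

\end{thebibliography}

\end{document}
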